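\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{cor}[te]{Corollary}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{ex}[te]{Example}

\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm} }
\def\o{\omega}
\def\s{\sigma}
\def\c{\mathfrak c}
\def\B{\mathbb B}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\S{\mathbb S}
\def\X{\mathbb X}
\def\Y{\mathbb Y}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\I{{\mathcal I}}
\def\CS{{\mathcal S}}
\def\W{{\mathcal W}}
\def\la{\langle}
\def\ra{\rangle}
\def\Emb{\mathop{\rm Emb}\nolimits}
\def\tp{\mathop{\rm tp}\nolimits}
\def\osc{\mathop{\rm osc}\nolimits}
\def\sq{\mathop{\rm sq}\nolimits}
\def\ro{\mathop{\rm ro}\nolimits}
\def\Fin{\mathop{\rm Fin}\nolimits}
\def\Col{\mathop{\rm Col}\nolimits}

\begin{document}
\thispagestyle{plain}
\begin{center}
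{\large \bf COPIES OF ULTRAHOMOGENEOUS STRUCTURES:\\ A TRICHOTOMY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $\X$ be a countable ultrahomogeneous structure of a finite relational language having finite big Ramsey degrees, and let $\P (\X )$ be the poset of its copies.
We show that there are exactly three possibilities, which are distinguished by counting types over finite sets.
The poset $\P (\X )$ is either forcing equivalent to a $\s$-closed poset,
or forcing equivalent to an iteration $\P \ast \pi$, where $\P$ is proper, adds a generic real and has the Sacks property and $\pi$ is $\o$-distributive,
or it fails the $\aleph _0$-covering property and, under CH, is forcing equivalent to $\Col (\o ,\c )$.
The third possibility never occurs for binary structures.
For an arbitrary countable ultrahomogeneous structure we show that $\P (\X )$ is equivalent to a $\s$-closed poset iff it adds no reals,
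and that it is proper iff it has the $\aleph _0$-covering property.
\end{abstract}

\section{Introduction}\label{S1}
This paper concerns the partial orders $\la \P (\X ),\subset \ra$, where $\X$ is a countably infinite ultrahomogeneous relational structure with domain $X$,
$\Emb (\X )$ is the monoid of its self-embeddings and $\P (\X )=\{ e[X]: e\in \Emb (\X )\}$ is the set of its {\it copies}.

Kurili\'c \cite{Ktow,Kdif} proposed to classify structures by the Boolean completions $\ro \sq \P (\X )$ or, equivalently, by the forcing equivalence of the posets $\P (\X )$.
This invariant has two further descriptions (see \cite{Ktow,KT}).
It is the completion of the inverse of Green's right pre-order on $\Emb (\X )$.
If $\X$ is indivisible, it is also the completion of the quotient $P(X)/\I _\X$, where $\I _\X$ is the ideal of sets containing no copy.
The basic problem is to find out which forcing notions occur, and which property of a structure decides between them.
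For the three best known structures Kurili\'c, Todor\v cevi\'c and Guzm\'an obtained the following answers, where $\S$ is the Sacks forcing.
\begin{te}\label{Tknown}
(a) For the rational line, $\P (\Q )$ is forcing equivalent to $\S \ast \pi$, where $\pi$ is a name for a $\s$-closed forcing \cite{KTQ}.

(b) For the Rado graph, $\P (R)$ is forcing equivalent to $\P \ast \pi$, where $\pi$ is a name for an $\o$-distributive forcing, and $\P$ adds a real but no splitting real and
has the $\aleph _0$-covering and the Sacks property \cite{KT}. In fact one can take $\P =\S$ \cite{GT}.

(c) For the triangle-free Henson graph, $\P (H_3)$ is forcing equivalent to a $\s$-closed poset \cite{GT}.
\end{te}
Parts (a) and (b) were extended to labeled linear orders in \cite{KTlab}, and to the ultrahomogeneous tournaments and some digraphs in \cite{KTtour}.

Here we treat at once all ultrahomogeneous structures of a finite language, of any arity, which have {\it finite big Ramsey degrees}.
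This means that for each $k$ there is $T\in \o$ such that each finite coloring of $X^k$ takes at most $T$ values on $A^k$, for some copy $A$.
(For $\o$-categorical ultrahomogeneous structures this is equivalent to the usual definition; see the survey \cite{HZ}.)
Besides $\Q$ and $R$, the class contains all Henson graphs \cite{Dob}, the limits of all finitely constrained binary free amalgamation classes \cite{Zuc},
the generic partial order \cite{Hub} and the random hypergraphs \cite{Bal,Bra}.

The dividing lines are as follows. A family $\CS$ of subsets of $X$ is {\it predense} iff each copy contains a copy included in a member of $\CS$.
(For finite $\CS$ and indivisible $\X$ this says that $X\setminus \bigcup \CS \in \I _\X$.)
Let $r\geq 2$ bound the arities of the language. For $S\subset X$ and a finite set $F\subset X$, let $t(S/F)$ be the number of quantifier free types over $F$ realized in $S^r$.
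We call $\X$ {\it essentially binary} iff there is $N\in \o$ such that
\begin{equation}\label{EQeb}
\begin{array}{c}
\mbox{for each finite $F\subset X$ there is a finite predense family $\CS _F$}\\
\mbox{such that $t(S/F)\leq N$, for all $S\in \CS _F$.}
\end{array}
\end{equation}
We call $\X$ {\it essentially unary} iff, for some $N$, all the families $\CS _F$ can be taken to have one element.
Our main result is the following.
\begin{te}\label{Tmain}
Let $\X$ be a countable ultrahomogeneous structure of a finite relational language having finite big Ramsey degrees.

(I) If $\X$ is essentially unary, then $\P (\X )$ is forcing equivalent to a separative atomless $\s$-closed poset and, under CH, to $(P(\o )/\Fin )^+$.

(II) If $\X$ is essentially binary but not essentially unary, then $\P (\X )$ is proper, its completion is weakly distributive and
$$
\ro \sq \P (\X )\cong \ro (\P \ast \pi ),
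$$
where the poset $\P$ adds a generic real, is proper and has the Sacks property, and $\pi$ is a name for an $\o$-distributive forcing.

(III) If $\X$ is not essentially binary, then $\P (\X )$ fails the $\aleph _0$-covering property.
If $\c \leq \o _2$, it collapses $\o _1$, and under CH it is forcing equivalent to $\Col (\o ,\c )$.
\end{te}
The three conclusions exclude each other, so the three implications are equivalences.
In particular, $\P (\X )$ is proper iff $\X$ is essentially binary.
In Section \ref{S9} we show that all binary structures of our class fall under (I) or (II),
that the Henson graphs fall under (I), the generic partial order under (II), and the random hypergraphs under (III).
By the remarks above, the theorem also describes the quotients $P(X)/\I _\X$ and Green's pre-orders.
By \cite{Kdif}, it describes the posets of copies of all structures equimorphic with $\X$ as well.

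A part of the picture does not depend on the language or on Ramsey theory.
\begin{te}\label{Tgen}
Let $\X$ be any countable ultrahomogeneous relational structure.

(a) $\P (\X )$ adds no reals iff it is forcing equivalent to a $\s$-closed poset.

(b) $\P (\X )$ has the $\aleph _0$-covering property iff it is proper. Under CH it is either proper or forcing equivalent to $\Col (\o ,\c )$.

(c) If $\X$ is $\o$-categorical and $\P (\X )$ is proper but fails the Sacks property, then $\X$ does not have finite big Ramsey degrees.
\end{te}
The situation described in (c) occurs in a finite language (Example \ref{EXC}), so the Ramsey hypothesis cannot be omitted from Theorem \ref{Tmain}.
We do not know whether the assumptions on $\c$ in (III) are needed, or whether the poset $\P$ in (II) can add splitting reals.

The starting point of the proofs is Theorem 4.1 of \cite{KT}, by which a maximal antichain in $\P (R)$ can be reduced to $2^{|F|}$ elements on a copy containing a given finite set $F$.
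We turn this into a cardinal invariant, the width of $F$, and in Sections \ref{S3}--\ref{S6} we show that the widths control the forcing.
The fusion and the factorization follow the pattern of \cite{KT}.
In Section \ref{S7} we prove that, if the big Ramsey degrees are finite, each width is finite or uncountable.
There we use the oscillation method of Todor\v cevi\'c \cite{Tod}, which was applied to big Ramsey degrees of particular structures, for example, in \cite{CEW}.
In Section \ref{S8} we characterize the structures in which all widths are finite.

\section{Preliminaries}\label{S2}
Throughout the paper $\X$ is a countably infinite ultrahomogeneous relational structure, $A,B,C,L$ denote copies and $E,F$ finite subsets of $X$. We write
$$
\P (F,A)=\{ B\in \P (\X ): F\subset B\subset A\} \quad \mbox{and}\quad \P (A)=\P (\emptyset ,A).
$$
A map {\it fixes} $F$ iff it fixes each point of $F$. The quantifier free type of a tuple $\bar x$ over $F$, in the language with equality, is denoted by $\tp (\bar x/F)$.
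\begin{fac}\label{Fhom}
(a) Each finite partial isomorphism of $\X$ whose range is contained in a copy $A$ extends to an isomorphism from $X$ onto $A$.

(b) For each $F$ there is a sequence $\la \s _j:j\in \o \ra$ of automorphisms of $\X$ such that each copy contains $\s _j[F]$ for infinitely many $j$.
\end{fac}
\dok
(a) Let $p$ be the partial isomorphism and $g:X\rightarrow A$ an isomorphism. If $\s$ is an automorphism extending $g^{-1}p$, then $g\s$ extends $p$.

(b) Extend each embedding of $F$ into $\X$ to an automorphism, and list each of these countably many automorphisms infinitely often.
\kdok
By (a), if $F\subset A$, there is an isomorphism from $X$ onto $A$ fixing $F$.
So statements and objects can be moved between the pairs $\la X,F\ra$ and $\la A,F\ra$, in both directions. We refer to this as {\it transfer}.
When a set $F$ is under consideration, $\s _j$ always denotes the automorphisms from (b).

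Let $\B =\ro \sq \P (\X )$. For $S\subset X$ let $\| S\| \in \B$ be the supremum of the images of all copies contained in $S$; so $\| A\|$ is the image of the copy $A$.
We say that $A$ {\it meets} $u\in \B$ iff $\| A\| \wedge u\neq 0$.
A family $\CS \subset P(X)$ is {\it predense below} $A$ iff each copy contained in $A$ contains a copy included in a member of $\CS$.
The next fact follows directly from the definitions.
\begin{fac}\label{Fbool}
(a) $\| S\| \neq 0$ iff $S$ contains a copy, and $\| S\cap S'\| =\| S\| \wedge \| S'\|$.

(b) $\CS$ is predense below $A$ iff $\| A\| \leq \bigvee _{S\in \CS }\| S\|$.

(c) Each $e\in \Emb (\X )$ induces an isomorphism $\hat e$ from $\B$ onto $\B \upharpoonright \| e[X]\|$ such that $\hat e(\| S\| )=\| e[S]\|$, for all $S\subset X$.
\end{fac}
By (c), the algebra $\B$ is either atomless or has two elements.
The following lemma is our tool for amalgamating copies over infinite sets.
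\begin{lem}\label{Lext}
Suppose that the language of $\X$ is finite.

(a) If $p_i$, $i\in \o$, are partial isomorphisms of $\X$, possibly infinite, and $F\subset X$ is finite,
then there is $h\in \Emb (\X )$ fixing $F$ such that each $hp_i$ extends to an element of $\Emb (\X )$.

(b) The algebra $\B$ is atomless.
\end{lem}
\dok
The theory of $\X$ is $\o$-categorical and eliminates quantifiers (see \cite{Hodg}). Let ${\mathbb M}$ be an $\o _1$-saturated elementary extension of $\X$.

(a) Each $p_i$ is an elementary map, so it extends to an embedding $q_i:\X \rightarrow {\mathbb M}$.
Let $\Y \prec {\mathbb M}$ be countable and contain $X$ and all the sets $q_i[X]$.
Then $\Y \cong \X$ and, by ultrahomogeneity, there is an isomorphism $g:\Y \rightarrow \X$ fixing $F$.
For $h=g\upharpoonright X$, the embedding $gq_i$ extends $hp_i$.

(b) By Neumann's lemma (see \cite{Hodg}) and saturation, there is an embedding $q:\X \rightarrow {\mathbb M}$ such that $X\cap q[X]$ is the algebraic closure of $\emptyset$, a finite set.
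A countable elementary submodel containing $X\cup q[X]$ is isomorphic to $\X$. Thus $\X$ has two incompatible copies.
\kdok
We use the forcing terminology of \cite{Jech}.
The {\it $\aleph _0$-covering property} says that each countable set of ordinals in the extension is covered by a countable set of the ground model $V$.
The {\it Sacks property} says that, for some fixed sequence $\la k_n:n\in \o \ra$ of integers, each $x:\o \rightarrow \o$ in the extension satisfies $x(n)\in s(n)$, for all $n$,
where $s\in V$ and $|s(n)|\leq k_n$.
A complete Boolean algebra is {\it weakly distributive} iff each $\o$-sequence of ordinals in the extension is captured in this way by a sequence of finite sets from $V$.

\section{Fusion and the width of a finite set}\label{S3}
We fix an enumeration $X=\{ x_i:i\in \o \}$ and put $X_n=\{ x_i:i<n\}$.
\begin{lem}\label{Lfus}
Let $A$ be a copy and $\Phi$ a property such that, whenever $n\in \o$ and $E\subset B\in \P (A)$, there is $B'\in \P (E,B)$ satisfying $\Phi (n,E,B')$.
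Then there are a copy $L$, finite sets $F_n\cong X_n$ and copies $A_n$ such that $F_n\subset L\subset A_n\subset A$ and $\Phi (n,F_n,A_n)$, for all $n\in \o$.
\end{lem}
\dok
Let $A_{-1}=A$ and $f_0=\emptyset$. Given an embedding $f_n:X_n\rightarrow A_{n-1}$, put $F_n=f_n[X_n]$ and choose $A_n\in \P (F_n,A_{n-1})$ satisfying $\Phi (n,F_n,A_n)$.
By Fact \ref{Fhom}(a), $f_n$ extends to an embedding $f_{n+1}:X_{n+1}\rightarrow A_n$.
The range $L$ of the embedding $\bigcup _{n\in \o }f_n$ is a copy contained in each $A_n$.
\kdok
The {\it width} of a finite set $F\subset X$, denoted by $w(F)$, is the least cardinal $\kappa$ such that
\begin{equation}\label{EQw}
\begin{array}{c}
\mbox{each dense set $\D \subset \P (\X )$ has a subset of size $\leq \kappa$}\\
\mbox{which is predense below some copy containing $F$.}
\end{array}
\end{equation}
Clearly $1\leq w(F)\leq \c$, isomorphic sets have the same width, and in (\ref{EQw}) it is enough to consider open dense sets.
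\begin{lem}\label{Lw}
(a) If $F\subset A$ and $\D$ is dense below $A$, then $\D$ has a subset of size $\leq w(F)$ which is predense below some $B\in \P (F,A)$.

(b) $w(F)\leq \kappa$ iff for each maximal antichain $\A$ in $\P (\X )$ some copy containing $F$ is compatible with at most $\kappa$ elements of $\A$.
\end{lem}
\dok
(a) follows by transfer.

(b) Each dense set contains a maximal antichain, and the elements of a maximal antichain which are compatible with $B$ are predense below $B$. This gives ``$\Leftarrow$''.
For ``$\Rightarrow$'', apply (\ref{EQw}) to the set of copies contained in elements of $\A$, obtaining $\CS$ and $B$.
Each element of $\A$ compatible with $B$ is compatible with a member of $\CS$ and, hence, is the unique element of $\A$ containing that member.
\kdok

\section{Properness and collapsing}\label{S4}
Since each copy contains a conjugate of $F$, an antichain witnessing that $w(F)$ is large produces countably many antichains which no condition can reduce simultaneously.
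\begin{te}\label{Tprop}
The following conditions are equivalent:

(a) $w(F)\leq \o$, for each finite $F\subset X$;

(b) $\P (\X )$ is proper;

(c) $\P (\X )$ has the $\aleph _0$-covering property.

\noindent
If they fail and $\c \leq \o _2$, then $\P (\X )$ collapses $\o _1$. If they fail and CH holds, then $\P (\X )$ is forcing equivalent to $\Col (\o ,\c )$.
\end{te}
\dok
(a) $\Rightarrow$ (b). Let $M$ be a countable elementary submodel of a large $H(\theta )$ containing $\X$ and a copy $A$, and let $\D _n$, $n\in \o$, be the dense sets belonging to $M$.
We run the construction from Lemma \ref{Lfus}, making each single step in $M$.
By Lemma \ref{Lw}(a) and elementarity, we can choose $A_n\in M$ together with a countable set $\CS _n\subset \D _n$ which belongs to $M$ and is predense below $A_n$.
Then $\CS _n\subset M$, so $L\subset A$ is an $M$-generic condition.

(b) $\Rightarrow$ (c) holds for all forcing notions.

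(c) $\Rightarrow$ (a). Let $w(F)>\o$. By Lemma \ref{Lw}(b) there is a maximal antichain $\A$ such that
\begin{equation}\label{EQunc}
\mbox{each copy containing $F$ is compatible with uncountably many $A\in \A$.}
\end{equation}
If $G$ is generic, let $A^G_j$ be the unique $A\in \A$ such that $\s _j[A]\in G$.
Suppose that a copy $C$ forces $\{ A^G_j:j\in \o \} \subset \A _0$, where $\A _0\in V$ is countable, and take $j$ such that $\s _j[F]\subset C$.
By (\ref{EQunc}), $\s _j^{-1}[C]$ is compatible with some $A\in \A \setminus \A _0$. So $C$ is compatible with $\s _j[A]$, a contradiction.

Now suppose that $\c \leq \o _2$ and $w(F)>\o$. Then $w(F)=\c$ or $w(F)=\o _1$, and under CH the first equality holds.

If $w(F)=\c$, then, $\c$ being a successor cardinal, we can replace ``uncountably many'' by ``$\c$ many'' in (\ref{EQunc}).
By a recursion of length $\c$ we assign distinct elements of $\A$ to the pairs $\la B,\alpha \ra \in \P (F,X)\times \c$,
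so that the element assigned to $\la B,\alpha \ra$ is compatible with $B$.
This gives a function $\ell :\A \rightarrow \c$ which, for each $B\in \P (F,X)$, takes all values on the elements compatible with $B$.
By the density argument used above, the function $j\mapsto \ell (A^G_j)$ maps $\o$ onto $\c ^V$.
A poset of size $\c$ which makes $\c$ countable is forcing equivalent to $\Col (\o ,\c )$ (\cite{Jech}, Lemma 26.7).

If $w(F)=\o _1$, some copy containing $F$ is compatible with exactly $\o _1$ elements of $\A$.
By transfer there is a partition of unity $\{ u_\xi :\xi <\o _1\}$ in $\B$ such that each copy containing $F$ meets uncountably many $u_\xi$.
By density, the function sending $j$ to the unique $\xi$ such that $\hat \s _j(u_\xi )$ is in the generic filter is cofinal in $\o _1^V$.
\kdok

\section{Posets of copies which add no reals}\label{S5}
In the Banach--Mazur game on $\B$ the players Empty and Nonempty alternately choose the terms of a decreasing sequence of non-zero elements.
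Empty moves first, and Nonempty wins iff the infimum of the sequence is non-zero.
We use the following result of Veli\v ckovi\'c \cite{Vel}, which extends earlier results of Foreman and Vojt\'a\v s.
\begin{fac}\label{Fvel}
If an atomless complete Boolean algebra has a dense subset of size $\leq \c$ and Nonempty has a winning strategy, then the algebra has a $\s$-closed dense subset.
\end{fac}
\begin{te}\label{Tclosed}
The following conditions are equivalent:

(a) $w(F)=1$, for each finite $F\subset X$;

(b) $\B$ has a $\s$-closed dense subset;

(c) $\P (\X )$ adds no reals.

\noindent
If they fail, then each generic extension by $\P (\X )$ contains a new real.
\end{te}
\dok
The implication (b) $\Rightarrow$ (c) is clear.

Suppose that $w(F)>1$, and let $\A$ be a maximal antichain such that each copy containing $F$ is compatible with at least two elements of $\A$.
A copy containing $\s _j[F]$ does not decide $A^G_j$, so the sequence $\la A^G_j:j\in \o \ra$ is not in $V$.
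Since $|\A |\leq \c$, this sequence is coded by a real. This proves (c) $\Rightarrow$ (a) and the last statement.

(a) $\Rightarrow$ (b). We may assume that $\B$ is atomless, so it is enough to find a winning strategy for Nonempty.

\vspace{2mm}
\noindent
{\bf Claim.} If $E\subset A$, there is $A^*\in \P (A)$ such that for each non-zero $b\leq \| A^*\|$ there is $B\in \P (E,A)$ satisfying $\| B\| \leq b$.

\vspace{2mm}
\noindent
{\it Proof of Claim.}
Let $\D$ be the set of all $C\in \P (A)$ such that no $B\in \P (E,A)$ satisfies $\| B\| \leq \| C\|$.
Since $w(E)=1$, Lemma \ref{Lw}(a) shows that $\D$ is not dense below $A$. Take $A^*\in \P (A)$ containing no member of $\D$.
If $0\neq b\leq \| A^*\|$, there is $C\in \P (A^*)$ such that $\| C\| \leq b$, and $C\not\in \D$.
\kdok

Let $b_0,b_1,\dots$ denote the moves of Empty. Nonempty constructs decreasing copies $A_n$ with $\| A_n\| \leq b_n$ and increasing embeddings $f_n:X_n\rightarrow A_n$.
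He starts with $f_0=\emptyset$ and any $A_0$ such that $\| A_0\| \leq b_0$.
Given $A_n$ and $f_n$, he extends $f_n$ to $f_{n+1}:X_{n+1}\rightarrow A_n$, applies the Claim to $E=f_{n+1}[X_{n+1}]$ and $A_n$, and plays $\| A_n^*\|$.
After the move $b_{n+1}$ he chooses $A_{n+1}\in \P (E,A_n)$ such that $\| A_{n+1}\| \leq b_{n+1}$.
The range $L$ of $\bigcup _nf_n$ is a copy contained in all $A_n$, so $0\neq \| L\| \leq \bigwedge _nb_n$.
\kdok

\section{The Sacks property and a factorization}\label{S6}
For the Rado graph the generic real of \cite{KT} chooses an orbit over each finite set. In general the role of the orbits is played by the following partitions.
\begin{lem}\label{Lpart}
If $w(E)$ is finite, there are sets $S^E_i\subset X$, $i<w(E)$, such that the elements $\| S^E_i\|$ form a partition of unity and each copy containing $E$ meets all of them.
\end{lem}
\dok
By Lemma \ref{Lw}(b) there is a maximal antichain $\A$ such that each copy containing $E$ is compatible with at least $w(E)$ elements of $\A$,
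and some such copy $B$ is compatible with exactly $w(E)$ of them. Intersect these elements with $B$ and transfer from $B$ to $X$.
\kdok
\begin{te}\label{Tsacks}
Suppose that $w(F)$ is finite for each finite $F\subset X$.

(a) There is a name $\rho$ for a real such that, if $G$ is $\P (\X )$-generic and $x\in V[G]$ is an $\o$-sequence of ordinals, then $x\in V[\rho _G]$.
In addition, there is $s\in V$ such that $x(n)\in s(n)$ and $|s(n)|\leq w(X_n)$, for all $n\in \o$.

(b) $\P (\X )$ is proper and has the Sacks property, and $\B$ is weakly distributive.

(c) $\B \cong \ro (\P \ast \pi )$, where $\P$ is proper, has the Sacks property and produces the extension $V[\rho _G]$, and $\pi$ is a name for an $\o$-distributive forcing.
\end{te}
\dok
(a) Let $\rho$ be a name for the function $[X]^{<\o }\rightarrow \o$ such that the Boolean value of ``$\rho (E)=i$'' is $\| S^E_i\|$.
Let a copy $A$ force that $\tau$ is an $\o$-sequence of ordinals, and let $\Phi (n,E,B)$ say that $\| B\| \wedge \| S^E_i\|$ decides $\tau (n)$, for each $i<w(E)$.

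We check the assumption of Lemma \ref{Lfus}. Let $E\subset B\in \P (A)$.
The copies which decide $\tau (n)$ and are contained in some $S^E_i$ are dense below $B$.
So a set $\CS$ of at most $w(E)$ of them is predense below some $B'\in \P (E,B)$.
Since $B'$ meets each of the $w(E)$ disjoint elements $\| S^E_i\|$, each $S^E_i$ contains exactly one member $C_i$ of $\CS$.
Hence $\| B'\| \wedge \| S^E_i\| \leq \| C_i\|$, and $\Phi (n,E,B')$ holds.

Now Lemma \ref{Lfus} gives a copy $L\subset A$, sets $F_n\cong X_n$ and ordinals $\alpha (n,i)$, for $i<w(X_n)$, such that
$$
L\Vdash \forall n\in \o \;\; \tau (n)=\alpha (n,\rho (F_n)).
$$
Such copies $L$ are dense below $A$, and (a) follows.

(b) follows from (a) and Theorem \ref{Tprop}.

(c) Let $\P$ be the set of non-zero elements of the complete subalgebra of $\B$ generated by all $\| S^E_i\|$.
The corresponding intermediate extension is $V[\rho _G]$, and $\B \cong \ro (\P \ast \pi )$, where $\pi$ is a name for the quotient (see \cite{Jech}, Chapters 15 and 16).
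Properness and the Sacks property pass to complete subalgebras. By (a), $\pi$ adds no $\o$-sequences of ordinals.
\kdok

\section{Big Ramsey degrees and countable predense families}\label{S7}
In this section $\X$ has finite big Ramsey degrees, in the sense of Section \ref{S1}; the language is arbitrary. The main statement is the following compactness theorem.
\begin{te}\label{Tcomp}
If $F\subset A$ and a countable family $\CS \subset P(X)$ is predense below $A$, then a finite subfamily of $\CS$ is predense below some $B\in \P (F,A)$.
\end{te}
We first prove two lemmas. The second is the standard construction of an unavoidable coloring (see \cite{HZ}).
\begin{lem}\label{LTF}
For each $F$ there is $T_F\in \o$ such that each finite coloring of a copy $A\supset F$ takes at most $T_F$ values on some $B\in \P (F,A)$.
Hence, for each finite family $\CS \subset P(X)$ there is $B\in \P (F,A)$ such that $|\{ S\cap B:S\in \CS \} |\leq 2^{T_F}$.
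\end{lem}
\dok
By transfer we assume that $A=X$. Let $\bar a$ enumerate $F$, let $k=|F|+1$ and let $T_F$ be a bound for the colorings of $X^k$.
For each tuple $\bar b$ of the same type as $\bar a$, fix an automorphism $\s _{\bar b}$ sending $\bar a$ to $\bar b$.
Given a finite coloring $c$ of $X$, color $\la \bar b,x\ra$ by $c(\s _{\bar b}^{-1}(x))$, and give all other $k$-tuples one color.
Take a copy $C$ such that at most $T_F$ colors occur on $C^k$, and a tuple $\bar b$ in $C$ of the type of $\bar a$. Then $B=\s _{\bar b}^{-1}[C]$ works.
For the second statement, color $x$ by $\{ S\in \CS :x\in S\}$.
\kdok
\begin{lem}\label{Lcan}
For each $k\geq 1$ there is a finite coloring $c_k$ of $X^k$ such that

(a) each value of $c_k$ occurs on $A^k$, for each copy $A$;

(b) for each finite coloring $c$ of $X^k$, the copies $A$ such that $c$ is a function of $c_k$ on $A^k$ are dense in $\P (\X )$.
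\end{lem}
\dok
Let $T$ be the least bound for the colorings of $X^k$. Some finite coloring takes at least $T$ values on each copy, and it takes exactly $T$ values on some copy.
Transferring it from that copy to $X$ we obtain $c_k$ satisfying (a).
Each copy contains a copy on which the pair $\la c_k,c\ra$ takes at most $T$ values, and there $c$ is a function of $c_k$, by (a).
\kdok
\noindent
{\bf Proof of Theorem \ref{Tcomp}.}
By transfer we assume that $A=X$, and we identify $X$ with $\o$. Suppose that the statement fails for $\CS =\{ S_m:m\in \o \}$, and put $S^j_m=\s _j[S_m]$.
For each $j$ the family $\{ S^j_m:m\in \o \}$ is predense, while
\begin{equation}\label{EQnofin}
\mbox{no family $\{ S^j_m:m<M\}$ is predense below a copy containing $\s _j[F]$.}
\end{equation}
Let $0,\dots ,n-1$ be the values of the coloring $c_1$ from Lemma \ref{Lcan}.
A tuple $\bar y\in X^n$ is a {\it transversal} iff $c_1(y_i)=i$, for all $i<n$.
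Each copy contains transversals $\bar y$ with $\max \bar y$ arbitrarily large.
For a transversal $\bar y$ we define $g_{\bar y}\in \o ^\o$ by
$$
g_{\bar y}(j)=\min \{ m:\bar y\in (S^j_m)^n\} ,
$$
where $\min \emptyset =0$.

\vspace{2mm}
\noindent
{\bf Claim 1.} For each copy $C$ and $j\in \o$ there are $C'\in \P (C)$ and $m\in \o$ such that $g_{\bar y}(j)=m$, for all transversals $\bar y$ in $C'$.
If $\s _j[F]\subset C$, then $m$ can be taken arbitrarily large.

\vspace{2mm}
\noindent
{\it Proof of Claim 1.}
Let $m$ be minimal such that $C\cap S^j_m$ contains a copy.
By Lemma \ref{Lcan}(b) there is a copy $C'\subset C\cap S^j_m$ on which membership in each $S^j_i$, $i<m$, depends only on the $c_1$-color.
For $i<m$ we have $C'\not\subset S^j_i$. So $S^j_i$ misses a whole color class of $C'$, and contains no transversal of $C'$. Thus $C'$ and $m$ are as required.
If $\s _j[F]\subset C$ and $M\in \o$, then by (\ref{EQnofin}) we can first shrink $C$ so that none of the sets $C\cap S^j_i$, $i<M$, contains a copy. Then $m\geq M$.
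\kdok

For a copy $B$, let ${\mathcal T}_B$ be the tree of all $s\in \o ^{<\o }$ for which there is $C\in \P (B)$ such that $s\subset g_{\bar y}$, for all transversals $\bar y$ in $C$.
A node of ${\mathcal T}_B$ is {\it splitting} iff it has infinitely many immediate successors in ${\mathcal T}_B$.

\vspace{2mm}
\noindent
{\bf Claim 2.} Each $s\in {\mathcal T}_B$ has a splitting extension.

\vspace{2mm}
\noindent
{\it Proof of Claim 2.}
Let $C$ witness that $s\in {\mathcal T}_B$, and take $j\geq |s|$ such that $\s _j[F]\subset C$.
We apply Claim 1 first to $j$, with $m$ as large as we wish, and then successively to all indices below $j$.
This shows that $s$ has infinitely many extensions of length $j+1$ in ${\mathcal T}_B$. So some extension of $s$ of length $\leq j$ is splitting.
\kdok

Fix an injection $\# :\o ^{<\o }\rightarrow \o$ such that $s\subsetneq t$ implies $\# s<\# t$. For $s\in \o ^{<\o }$ and a transversal $\bar y$ we define the finite sets
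$$
u(s)=\{ \# t:t\subset s\} ,\qquad u(\bar y)=\{ \# t:t\subset g_{\bar y}\; \land \; \# t\leq \max \bar y\} ,
$$
where $t$ ranges over $\o ^{<\o }$. By the definition of ${\mathcal T}_B$ and Claim 2 we have:
\begin{itemize}
\item[(i)] if $s\in {\mathcal T}_B$, then $u(s)$ is an initial segment of $u(\bar y)$, for some transversal $\bar y$ in $B$;
\item[(ii)] if $s$ is splitting and $M\in \o$, there is a splitting node $t\supsetneq s$ such that $\min (u(t)\setminus u(s))>M$.
\end{itemize}
For finite sets $u,v\subset \o$, list $u\bigtriangleup v$ in increasing order, and let $\osc (u,v)$ be the number of maximal runs of consecutive terms which lie all in $u$ or all in $v$.

\vspace{2mm}
\noindent
{\bf Claim 3.} For each copy $B$ and each $k\geq 1$ there are transversals $\bar y$ and $\bar z$ in $B$ such that $\osc (u(\bar y),u(\bar z))=2k$.

\vspace{2mm}
\noindent
{\it Proof of Claim 3.}
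Let $s_0=t_0$ be a splitting node of ${\mathcal T}_B$. By (ii) we alternately choose splitting nodes
$s_0\subsetneq \dots \subsetneq s_k$ and $t_0\subsetneq \dots \subsetneq t_{k-1}$ so that the non-empty sets
$a_i=u(s_i)\setminus u(s_{i-1})$ and $b_i=u(t_i)\setminus u(t_{i-1})$ satisfy
$$
a_1<b_1<a_2<\dots <b_{k-1}<a_k .
$$
By (i), take $\bar y$ such that $u(\bar y)$ end-extends $u(s_k)$.
By (ii), take $t_k\supsetneq t_{k-1}$ such that $u(t_k)\setminus u(t_{k-1})$ lies above $u(\bar y)$.
Finally take $\bar z$ such that $u(\bar z)$ end-extends $u(t_k)$. The runs of $u(\bar y)\bigtriangleup u(\bar z)$ are
$a_1,b_1,\dots ,a_{k-1},b_{k-1}$, $u(\bar y)\setminus u(s_{k-1})$ and $u(\bar z)\setminus u(t_{k-1})$.
\kdok

The sets $u(\bar y)$ do not depend on $B$. Given $K\in \o$, color each pair $\la \bar y,\bar z\ra$ of transversals by $\min \{ 2K,\osc (u(\bar y),u(\bar z))\}$,
and all other elements of $X^{2n}$ by $0$. By Claim 3 this finite coloring takes at least $K$ values on $B^{2n}$, for each copy $B$.
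Since $K$ is arbitrary, this contradicts the finiteness of the big Ramsey degrees.
\kdok
\begin{cor}\label{Cgap}
For each $F$, either $w(F)\leq 2^{T_F}$ or $w(F)$ is uncountable.
\end{cor}
\dok
Let $w(F)\leq \o$ and let $\D$ be dense. By Theorem \ref{Tcomp}, a finite set $\CS \subset \D$ is predense below some $B\in \P (F,X)$.
By Lemma \ref{LTF} we can shrink $B$, keeping $F$, so that the members of $\CS$ have at most $2^{T_F}$ traces on $B$. It is enough to keep one member for each trace.
\kdok

\section{Counting types and refining dense sets}\label{S8}
In this section the language is finite and $\X$ has finite big Ramsey degrees.
\begin{te}\label{Tchar}
(a) $\X$ is essentially binary iff $w(F)$ is finite, for each $F$.

(b) $\X$ is essentially unary iff $w(F)=1$, for each $F$.
\end{te}
The proof comes at the end of the section, after three lemmas.
Let $\chi =c_r$ be the coloring of $X^r$ from Lemma \ref{Lcan} and let $T$ be the number of its values.
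A set $W\subset X$ is called {\it $E$-plain} iff $\tp (\bar x/E)$ is a function of $\chi (\bar x)$, for $\bar x\in W^r$.
Subsets of $E$-plain sets are $E$-plain, and $t(W/E)\leq T$ for each $E$-plain set $W$.
There are only finitely many types of $r$-tuples over $E$, so Lemma \ref{Lcan}(b) gives
\begin{equation}\label{EQplain}
\mbox{the $E$-plain copies are dense in $\P (\X )$.}
\end{equation}
The first lemma turns the numerical bound (\ref{EQeb}) into plainness.
\begin{lem}\label{Lplain}
If $\X$ is essentially binary, there are a copy $A$ and a countable family $\W \subset P(A)$ such that, for each finite $E\subset A$,
the $E$-plain members of $\W$ are predense below $A$.
If $\X$ is essentially unary, we can also have $\| W\| =\| A\|$, for all $W\in \W$.
\end{lem}
\dok
Let $N$ and $\CS _E$, $E\in [X]^{<\o }$, be as in (\ref{EQeb}), and let $\CS =\bigcup _E\CS _E$.
In the unary case we take one-element families, so that $\| S\| =1$, for all $S\in \CS$.
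We show that $\W =\{ S\cap A:S\in \CS \}$ works for some copy $A$.

Suppose not. Then, using (\ref{EQplain}), we can construct copies $X=A_0\supset A_1\supset \dots$ and finite sets $E_i\subset A_i$ such that
\begin{itemize}
\item[(i)] if $S\in \CS$ and $S\cap A_i$ is $E_i$-plain, then $S\cap A_{i+1}$ contains no copy;
\item[(ii)] $A_{i+1}$ is $E_i$-plain.
\end{itemize}
Let $k=NT$ and $E=\bigcup _{i<k}E_i$. Take $S\in \CS _E$ such that $S\cap A_k$ contains a copy, and for $i\leq k$ put
$$
R_i=\Big\{ \la \chi (\bar x),\tp (\bar x/E)\ra :\bar x\in (S\cap A_i)^r\Big\} .
$$
Let $i<k$. By (i) the set $S\cap A_i$ is not $E_i$-plain, and by (ii) the set $S\cap A_{i+1}$ is $E_i$-plain. Since $E_i\subset E$, this implies $R_i\neq R_{i+1}$.
Thus $R_0\supsetneq R_1\supsetneq \dots \supsetneq R_k\neq \emptyset$, which is impossible, because $|R_0|\leq TN=k$.
\kdok
The next lemma is the main construction. We amalgamate countably many copies in advance, one for each conjugate of $F$ and each plain set.
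Whatever subcopy the dense set leads us to, some of these copies will fit it.
\begin{lem}\label{Lglue}
Let $\X$ be essentially binary, $F\subset X$ finite and $\D$ an open dense subset of $\P (\X )$.
Then there are $B_0\in \P (F,X)$ and a countable family $\CS$, predense below $B_0$, such that for each $S\in \CS$
\begin{equation}\label{EQglue}
\mbox{there are $C\in \D$ and $e\in \Emb (\X )$ fixing $F$ such that $e[S]\subset C$.}
\end{equation}
If $\X$ is essentially unary, then $\CS$ can be taken to have one element.
\end{lem}
\dok
Let $A$ and $\W$ be given by Lemma \ref{Lplain}. Their properties are preserved if we replace $A$ by a smaller copy and $\W$ by the family of traces on that copy.

A {\it pattern} is a function $\theta$ from the set of values of $\chi$ to the set of types of $r$-tuples over $F$.
It is {\it realizable} on a copy $C$ iff there is an embedding $g:C\rightarrow X$ such that
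\begin{equation}\label{EQreal}
\tp (g(\bar x)/F)=\theta (\chi (\bar x)),\mbox{ for all }\bar x\in C^r.
\end{equation}
There are finitely many patterns, and realizability passes to subcopies.
So, shrinking $A$, we assume that each pattern realizable on some subcopy of $A$ is realizable on $A$.
Let $\Theta$ be the set of these patterns, and for $\theta \in \Theta$ fix an embedding $g_\theta :A\rightarrow X$ satisfying (\ref{EQreal}).

Call a pair $\la j,W\ra \in \o \times \W$ {\it relevant} iff $\s _j[F]\subset A$ and $W$ is a $\s _j[F]$-plain set containing a copy.
For such a pair there is a pattern $\theta$ such that
$$
\tp (\s _j^{-1}(\bar x)/F)=\theta (\chi (\bar x)),\mbox{ for all }\bar x\in W^r.
$$
The map $\s _j^{-1}$ realizes $\theta$ on a copy contained in $W$, so $\theta \in \Theta$.
By (\ref{EQreal}), each $r$-tuple $\bar y$ from $\s _j^{-1}[W]$ satisfies
$$
\tp (g_\theta \s _j(\bar y)/F)=\theta (\chi (\s _j(\bar y)))=\tp (\bar y/F).
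$$
Types record equalities, and each atomic formula has at most $r$ variables. Hence
$$
p_{j,W}={\rm id}_F\cup \big( g_\theta \s _j\upharpoonright \s _j^{-1}[W]\big)
$$
is a well defined partial isomorphism of $\X$.
There are countably many relevant pairs. So, by Lemma \ref{Lext}(a), there is $h\in \Emb (\X )$ fixing $F$ such that each $hp_{j,W}$ extends to some $e_{j,W}\in \Emb (\X )$.
Clearly $e_{j,W}$ fixes $F$.

For each $\theta \in \Theta$, the copies $C\subset A$ such that $hg_\theta [C]\in \D$ form an open dense subset of $\P (A)$.
As $\Theta$ is finite, there is $A'\in \P (A)$ such that $hg_\theta [A']\in \D$, for all $\theta \in \Theta$.
Fix $j$ such that $\s _j[F]\subset A'$, and put
$$
B_0=\s _j^{-1}[A'],\qquad \CS =\{ \s _j^{-1}[W\cap A']:\la j,W\ra \mbox{ is relevant}\} .
$$
Then $F\subset B_0$ and, by the choice of $\W$, the family $\CS$ is predense below $B_0$.
If $S=\s _j^{-1}[W\cap A']$ and $\theta$ is the pattern of $\la j,W\ra$, then
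$$
e_{j,W}[S]=hg_\theta [W\cap A']\subset hg_\theta [A']\in \D ,
$$
which proves (\ref{EQglue}). In the unary case $\| S\| =\| B_0\|$, for each $S\in \CS$, so one member of $\CS$ is enough.
\kdok
The embedding $e$ in (\ref{EQglue}) takes care of one set $S$ only, and we do not know where it moves the others.
To overcome this we use finite partitions which embeddings can only permute.

Fix $F$, and let $\B _0$ be the algebra of finite Boolean combinations of the elements $\| S\|$, $S\subset X$.
A {\it frame} on a copy $B\in \P (F,X)$ is a finite sequence $\la u_i:i<n\ra$ of pairwise disjoint elements of $\B _0$ with supremum $\| B\|$,
such that each copy from $\P (F,B)$ meets each $u_i$.
If $B'\in \P (F,B)$, then $\la u_i\wedge \| B'\| :i<n\ra$ is a frame on $B'$.
By Fact \ref{Fbool}, isomorphisms between copies which fix $F$ send frames to frames.
\begin{lem}\label{Lframe}
(a) There is a largest number $n_F$ which is the length of a frame.

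(b) Let $\la u_i:i<n_F\ra$ be a frame on $B$, and let $v_l\in \B _0$, $l<m$, satisfy $\| B\| \leq \bigvee _{l<m}v_l$.
Then there is $B'\in \P (F,B)$ such that each $u_i\wedge \| B'\|$ is below some $v_l$.
\end{lem}
\dok
(a) The sequence $\la 1\ra$ is a frame on $X$. Let $\la u_i:i<n\ra$ be a frame on $B$, and let $\CS$ be a finite family such that the $u_i$ are Boolean combinations of the elements $\| S\|$, $S\in \CS$.
By Lemma \ref{LTF}, the members of $\CS$ have at most $2^{T_F}$ traces on some $B'\in \P (F,B)$.
The elements $u_i\wedge \| B'\|$ are disjoint and non-zero, and they lie in a subalgebra of $\B \upharpoonright \| B'\|$ having at most $2^{T_F}$ generators. So $n\leq 2^{2^{T_F}}$.

(b) We may assume that the $v_l$ are pairwise disjoint. Choose $B'\in \P (F,B)$ for which the number of pairs $\la i,l\ra$ such that $u_i\wedge v_l\wedge \| B'\| \neq 0$ is minimal.
The corresponding elements form a frame on $B'$, so there are at most $n_F$ such pairs. Each $i<n_F$ occurs in one of these pairs and, hence, in exactly one.
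\kdok
\noindent
{\bf Proof of Theorem \ref{Tchar}.}
($\Leftarrow$) By (\ref{EQplain}), a family of at most $w(F)$ $F$-plain copies is predense below some $B\in \P (F,X)$.
We intersect them with $B$ and transfer from $B$ to $X$. Transfer preserves types over $F$, so we obtain a predense family of at most $w(F)$ sets $S$ satisfying $t(S/F)\leq T$.
Since $T$ does not depend on $F$, this proves the implication in both (a) and (b).

($\Rightarrow$) Fix $F$. If $\X$ is essentially unary and $\D$ is open and dense, Lemma \ref{Lglue} gives $B_0$, $S$, $e$ and $C\in \D$ such that
$F\subset e[B_0]$ and $\| e[B_0]\| \leq \| e[S]\| \leq \| C\|$. So $w(F)=1$.

Let $\X$ be essentially binary and $n=n_F$. For $u\in \B$ and $B\in \P (F,X)$, we say that an open dense set $\D \subset \P (B)$ {\it obstructs $u$ on $B$} iff
$$
u\wedge \| B'\| \not\leq \| C\| ,\mbox{ for all }B'\in \P (F,B)\mbox{ and }C\in \D .
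$$
We say that $u$ is {\it obstructed on $B$} iff there is such a set $\D$.
This property depends only on $u\wedge \| B\|$, and it is preserved by isomorphisms between copies which fix $F$.
It passes from $B$ to each $B'\in \P (F,B)$, with the witness $\D \cap \P (B')$.

Take a frame $\la u_i:i<n\ra$ on some copy. After shrinking that copy at most $n$ times and using transfer, we may assume that the copy is $X$ and that, for each $i<n$,
\begin{equation}\label{EQstab}
\mbox{if $u_i$ is obstructed on some $B\in \P (F,X)$, then it is obstructed on $X$.}
\end{equation}

\noindent
{\bf Claim.} The set $I=\{ i<n:u_i\mbox{ is obstructed on }X\}$ is empty.

\vspace{2mm}
\noindent
{\it Proof of Claim.}
Suppose that, say, $0\in I$. Intersecting finitely many witnesses, we obtain one open dense set $\D$ which obstructs all $u_i$, $i\in I$, on $X$.
Let $B_0$ and $\CS$ be given for $\D$ by Lemma \ref{Lglue}.
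By Theorem \ref{Tcomp}, a finite part of $\CS$ is predense below a copy from $\P (F,B_0)$.
So, by Lemma \ref{Lframe}(b), there are $B_1\in \P (F,B_0)$ and $S\in \CS$ such that $u_0\wedge \| B_1\| \leq \| S\|$.

Take $e$ and $C\in \D$ as in (\ref{EQglue}), and put $v_i=\hat e(u_i\wedge \| B_1\| )$.
Then $\la v_i:i<n\ra$ is a frame on $e[B_1]$, the element $v_0$ is obstructed on $e[B_1]$, and
\begin{equation}\label{EQv0}
v_0\leq \| e[S]\| \leq \| C\| .
\end{equation}
We apply Lemma \ref{Lframe}(b) to this frame and to the elements $u_i$, $i<n$.
It gives $B_2\in \P (F,e[B_1])$ and a function $\varphi :n\rightarrow n$ such that $v_i\wedge \| B_2\| \leq u_{\varphi (i)}$, for all $i<n$.
Since $B_2$ meets all the $u_i$, the function $\varphi$ is onto and, hence, a bijection. Therefore
\begin{equation}\label{EQperm}
u_{\varphi (0)}\wedge \| B_2\| =v_0\wedge \| B_2\| .
\end{equation}
By (\ref{EQperm}), $u_{\varphi (0)}$ is obstructed on $B_2$. By (\ref{EQstab}) we have $\varphi (0)\in I$, so $\D$ obstructs $u_{\varphi (0)}$ on $X$.
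But (\ref{EQv0}) and (\ref{EQperm}) give $u_{\varphi (0)}\wedge \| B_2\| \leq \| C\|$, where $C\in \D$. This is a contradiction.
\kdok

By the Claim and (\ref{EQstab}), no $u_i$ is obstructed on any copy containing $F$.
So, given an open dense set $\D$, in $n$ successive steps we find $B\in \P (F,X)$ and $C_i\in \D$ such that $u_i\wedge \| B\| \leq \| C_i\|$, for all $i<n$.
The set $\{ C_i:i<n\}$ is predense below $B$, and $w(F)\leq n$.
\kdok

\section{The trichotomy and examples}\label{S9}
{\bf Proof of Theorem \ref{Tmain}.}
(I) By Theorems \ref{Tchar}(b) and \ref{Tclosed}, $\B$ has a $\s$-closed dense subset, and by Lemma \ref{Lext}(b) it is atomless.
Since $\B$ has density $\leq \c$ and $\c ^\o =\c$, the $\s$-closed dense subset can be taken of size $\c$.
It is well known that, under CH, each separative atomless $\s$-closed poset of size $\c$ is forcing equivalent to $(P(\o )/\Fin )^+$.

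(II) By Theorem \ref{Tchar}, all widths are finite and some width is greater than $1$. So Theorem \ref{Tsacks} applies.
By Theorem \ref{Tclosed} each generic extension contains a new real. This real belongs to $V[\rho _G]$, so $\rho _G\not\in V$.

(III) By Theorem \ref{Tchar}(a) some width is infinite, and by Corollary \ref{Cgap} it is uncountable. Now we apply Theorem \ref{Tprop}.
\kdok
\noindent
{\bf Proof of Theorem \ref{Tgen}.}
Parts (a) and (b) are contained in Theorems \ref{Tclosed} and \ref{Tprop}.
If $\X$ is $\o$-categorical, has finite big Ramsey degrees and $\P (\X )$ is proper, then all widths are finite, by Theorem \ref{Tprop} and Corollary \ref{Cgap}.
So $\P (\X )$ has the Sacks property, by Theorem \ref{Tsacks}. This proves (c).
\kdok
By an {\it orbit over $F$} we mean an orbit of the pointwise stabilizer of $F$ on $X$, that is, the set of realizations of a $1$-type over $F$.
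A language is {\it binary} iff all its symbols have arity at most $2$.
\begin{cor}\label{Cbin}
Let $\X$ be as in Theorem \ref{Tmain}.

(a) If the language of $\X$ is binary or, more generally, if $\X$ is a first order reduct of an ultrahomogeneous structure $\Y$ of a finite binary language,
then $\X$ falls under (I) or (II). In particular, $\P (\X )$ is proper and has the Sacks property.

(b) If two different orbits over some $F$ contain copies, then $\X$ does not fall under (I).

(c) If $\X$ is binary and indivisible, and over each $F$ only one orbit contains a copy, then $\X$ falls under (I).
\end{cor}
\dok
(a) Let $k=T_\emptyset$ be given for $\X$ by Lemma \ref{LTF}, and let $\CS _F$ consist of the unions of at most $k$ orbits of $\Y$ over $F$.
This family is finite and, by the choice of $k$, predense.
Since $\Y$ is binary, the $\Y$-type of an $r$-tuple over $F$ is determined by its $\Y$-type over $\emptyset$ and the orbits of its entries.
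By quantifier elimination it determines the $\X$-type over $F$.
So (\ref{EQeb}) holds with $N=k^rm$, where $m$ is the number of $\Y$-types of $r$-tuples over $\emptyset$.

(b) Let $O$ and $O'$ be the orbits. By transfer, each copy containing $F$ meets both of the disjoint elements $\| O\|$ and $\| O'\|$.
The copies which meet at most one of them are dense, so $w(F)>1$.

(c) By indivisibility, the only orbit $O$ over $F$ containing a copy satisfies $\| O\| =1$. As in (a), $t(O/F)\leq m$.
\kdok
\begin{ex}\rm
The Henson graphs $H_n$, $n\geq 3$, have finite big Ramsey degrees \cite{Dob} and are indivisible \cite{ES}.
The neighborhood of a vertex is $K_{n-1}$-free and so contains no copy. By Corollary \ref{Cbin}(c), these graphs fall under (I).

The generic partial order has finite big Ramsey degrees \cite{Hub}, and the sets $\{ x:x<a\}$ and $\{ x:x>a\}$ are copies. By Corollary \ref{Cbin}(a) and (b), it falls under (II).
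\end{ex}
\begin{ex}\rm
The random $k$-uniform hypergraph, $k\geq 3$, has finite big Ramsey degrees \cite{Bal,Bra}. We show that it falls under (III).
Let $\CS$ be a finite predense family, $F$ a finite set and $O$ an infinite orbit over $F$. Partition $O$ into sets $Z_i$, $i<m$, according to membership in the elements of $\CS$.
Some $Z_i$ has the following property: for each finite $H\subset Z_i$, each type over $F\cup H$ realized in $O\setminus H$ is realized in $Z_i$.
Otherwise take a counterexample $H_i$, $p_i$ for each $i$. The types $p_i$ agree over $F$ and the sets $H_i$ are disjoint,
so one point of $O$ realizes all $p_i$, and this point belongs to no $Z_i$.

A set $Z_i$ with this property is a copy. So it intersects some $S\in \CS$ and, hence, is contained in $S$.
Since $k-1\geq 2$, for each $K\subset F$ there is $e\in [Z_i]^{k-1}$ such that $K=\{ a\in F:e\cup \{ a\} \mbox{ is an edge}\}$.
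Thus $t(S/F)\geq 2^{|F|}$, and (\ref{EQeb}) fails for each $N$.
\end{ex}
The last example shows that without the Ramsey hypothesis there is a fourth possibility.
\begin{ex}\label{EXC}\rm
Let $X$ be the set of finitely supported functions $\Q \rightarrow \o$, let $\Delta (x,y)$ be the least rational at which $x$ and $y$ differ, with $\Delta (x,x)=\infty$,
and let ${\sf C}(x;y,z)$ mean that $\Delta (x,y)<\Delta (y,z)$. Then $\X =\la X,{\sf C}\ra$ is the ultrahomogeneous infinitely branching C-relation.
We show that $\P (\X )$ is proper and adds an unbounded real. So none of the three conclusions of Theorem \ref{Tmain} holds for it.

Each cone $U(x,q)=\{ y:\Delta (x,y)>q\}$ is a copy. If $\Delta (x,z)=q$, then $U(x,q)=\{ y:{\sf C}(z;x,y)\}$, so $U(x,q)\cap A$ is a copy whenever $A$ is a copy containing $x$ and $z$.
For $F\neq \emptyset$, the relation ``${\sf C}(a;y,z)$ for all $a\in F$'' is an equivalence on $X\setminus F$ whose classes are cones $U_m$, $m\in \o$.
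These cones are predense. Indeed, a copy $A$ contains $|F|+1$ points $y_i$ such that $\Delta (y_i,y_j)$ has the same value $q$ for all $i\neq j$.
One of the disjoint cones $U(y_i,q)$ misses $F$ and, hence, is contained in some $U_m$.

Given a dense set $\D$, choose $C_m\in \D$ contained in $U_m$.
The union of ${\rm id}_F$ and of arbitrary isomorphisms $U_m\rightarrow C_m$ is an embedding.
So $F\cup \bigcup _mC_m$ is a copy, and $\{ C_m:m\in \o \}$ is predense below it. Thus $w(F)\leq \o$, and $\P (\X )$ is proper by Theorem \ref{Tprop}.
On the other hand, by transfer, each copy containing $F$ meets infinitely many of the elements $\| U_m\|$.
Hence the function sending $j$ to the unique $m$ such that $\s _j[U_m]$ belongs to the generic filter is unbounded over $V$.

Together with Theorem \ref{Tgen}(c) this gives another proof that the C-relation does not have finite big Ramsey degrees,
which Braunfeld derived from the oscillation theorem of Chodounsk\'y, Eskew and Weinert (see \cite{CEW}, Section 6).
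\end{ex}

\end{document}
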